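\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Khintchine's theorem on manifolds with every variable prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Khintchine's theorem, with the denominator and all numerators prime, on a large class of analytic submanifolds of $\R^n$ which includes surfaces of arbitrarily large codimension. On every nondegenerate analytic submanifold we obtain approximation by primes with any exponent below $1/(2n-1)$.
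\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khintchine's theorem decides, by means of a single series, how well almost every point of $\R^n$ can be approximated by rational points. Two of its extensions concern us. First, it remains true on nondegenerate submanifolds. The correct exponent $1/n$ was found by Kleinbock and Margulis \cite{KM}, and the full theorem is due to Beresnevich \cite{Ber}, Beresnevich--Yang \cite{BY} and Beresnevich--Datta \cite{BD}. Second, it remains true in $\R^n$, with a modified series, if the denominator and all numerators are required to be prime. This was shown by Harman \cite{Har} for $n=1$ and by Jones \cite{Jon} in general.

When both constraints are imposed, the known results are far from the expected ones. Harman and Jones \cite{HJ} treated the planar curves $(x,x^\tau)$, $\tau>1$, with three primes and any exponent below $1/6$. Baier and Ghosh \cite{BG1,BG2} treated lines, with the denominator and one numerator prime, and Jiang \cite{Jia} has recently raised their exponent in the plane from $1/5$ to $1/3$. The case of nondegenerate manifolds is posed as a problem in \cite{BG2}. In this paper we treat all nondegenerate analytic manifolds, with all variables prime, and under a geometric condition we obtain the exact zero--one law.

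Throughout, $\M\subset(0,\infty)^n$ is a connected real analytic submanifold of dimension $d$, where $1\le d<n$. We assume that $\M$ is \emph{nondegenerate}, that is, contained in no affine hyperplane. Our condition limits the curves onto which $\M$ can be projected. Let $\kappa=\kappa(\M)$ be the largest $k$ for which there are linearly independent affine functions $L_0,\dots,L_k$ on $\R^n$ such that the map
$$
(L_1/L_0,\dots,L_k/L_0):\ \M\setminus\{L_0=0\}\longrightarrow\R^k
$$
has rank at most one everywhere. We prove the following two theorems.

\begin{theorem}\label{main}
Suppose that $n\ge4$ and $\kappa\le n/2$. Let $\psi:\mathbb N\to(0,\infty)$ be nonincreasing. Then the set of $y\in\M$ for which the system
\begin{equation}\label{system}
0<p_0y_i-p_i<\psi(p_0)\qquad(i=1,\dots,n)
\end{equation}
has infinitely many solutions in primes $p_0,p_1,\dots,p_n$ has full measure in $\M$ if
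\begin{equation}\label{series}
\sum_{q\ge2}\frac{\psi(q)^n}{(\log q)^{n+1}}
\end{equation}
diverges, and has measure zero if it converges.
\end{theorem}

\begin{theorem}\label{all}
Let $n$ and $\kappa$ be arbitrary, and let $\psi(q)=q^{-\gamma}$ with $0<\gamma<1/\max(n,2\kappa-1)$. Then, for almost every $y\in\M$, the system \eqref{system} has infinitely many solutions in primes. In particular this holds for every $\gamma<1/(2n-1)$.
\end{theorem}

\noindent{\bf Remarks}:
\begin{enumerate}
\item On $\R^n$ the map $(L_i/L_0)_i$ is a submersion with fibres of dimension $n-k$. Hence $1\le\kappa\le n-d+1$, and Theorem \ref{main} covers every $\M$ with $d\ge n/2+1$. If $\M$ is parametrised by polynomials of degree at most $m$, then $\kappa\le m$. Indeed, a map of rank one has locally the same image as its restriction to a generic line, so the $L_i$ stay independent on such a line. Thus Theorem \ref{main} also covers all Veronese manifolds of dimension at least two, such as the surfaces $(x_1^ax_2^b)_{1\le a+b\le m}$. The convergence half is proved without any condition on $n$ or $\kappa$, and for the two-sided inequalities.

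\item For curves we have $\kappa=n$. Theorem \ref{all} then doubles the exponent of \cite{HJ} and extends it to all analytic planar curves other than lines. It also shows that for almost every $x>0$ the numbers $[px],[px^2],\dots,[px^n]$ are all prime for infinitely many primes $p$, with all fractional parts below $p^{-1/(2n-1)+\varepsilon}$. For $\kappa\le(n+1)/2$ the range of $\gamma$ is optimal.

\item The main step, Proposition \ref{count}, is an asymptotic formula for the number of prime points near almost every small piece of $\M$. It implies that $\gg\delta^{n-d}Q^{d+1}(\log Q)^{-n-1}$ points $(p_1/p_0,\dots,p_n/p_0)$ with $p_0\le Q$ lie within $O(\delta/Q)$ of $\M$, in a range of $\delta$ given there. This is an analogue for primes of the lower bound in \cite{Ber}.

\item As in \cite{Ber,BY}, we cover a neighbourhood of the cone over $\M$ by parallelepipeds and discard atypical ones by quantitative nondivergence. In each remaining parallelepiped, the lattice vectors with one vanishing coordinate allow us to bound the error in the count of prime points by a box norm along very sparse sets. We show that sums of these sets, taken at independent points of $\M$, fill out an interval. Concatenation then leads to Gowers norms on short intervals, where a theorem of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} applies. Concatenation was introduced and applied to primes by Tao and Ziegler \cite{TZ1,TZ2}, and we adapt the quantitative argument of \cite{Kuc,KKL}. Gowers norms were applied to linear inequalities in primes by Walker \cite{Wal}. For the exact series \eqref{series} we also need to sieve pairs of nearby rational points. Here we combine nondivergence with oscillatory integrals, as is done for single points in \cite{SST}, but we apply nondivergence on the hyperplane sections of $\M$.

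\item We expect Theorem \ref{main} to hold for every nondegenerate $\M$, but we do not prove this. For curves the exponents between $1/(2n-1)$ and $1/n$ are left open. For surfaces in $\R^3$ we obtain the optimal exponent but not the zero--one law. Affine subspaces are not treated.
\end{enumerate}

\section{The metric argument}

Both theorems are local. After permuting coordinates we may replace $\M$ by $f(U)$, where
$$
f(x)=(x_1,\dots,x_d,f_{d+1}(x),\dots,f_n(x)).
$$
Here $U\subset\R^d$ is a ball, as small as we please, and $f$ is analytic with positive coordinates near the closure of $3^{n+2}U$. Put $F=(F_0,\dots,F_n)=(1,f)$. We write vectors of $\R^{n+1}$ as $h=(h_0,\bh)$, and we call $v\in\Z^{n+1}$ a \emph{prime point} if all its coordinates are prime. We write $|E|$ for the measure of a set $E$ and $\|\theta\|$ for the distance from $\theta$ to $\Z$. Implied constants may depend on $f$, $U$ and fixed exponents.

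We use the following standard form of the second moment method.

\begin{lemma}\label{metric}
Let $t$ run through a set of positive integers. Let $N_t\ge0$ be bounded measurable functions on $U$, and let $G_t>0$ with $\sum G_t=\infty$. Suppose that for every ball $B\subset U$ and all $t\ge t'\ge t_0(B)$,
\begin{align}
\int_BN_t&\gg G_t|B|,\label{first}\\
\int_BN_tN_{t'}&\ll(G_tG_{t'}+1_{t=t'}G_t)|B|,\label{second}
\end{align}
with constants independent of $B$. Then almost every $x\in U$ satisfies $N_t(x)>0$ for infinitely many $t$.
\end{lemma}

\begin{proof}
Given $t_1\ge t_0(B)$, choose $t_2$ with $\sum_{t_1\le t\le t_2}G_t\ge1$. By Cauchy--Schwarz, $\sum_{t_1\le t\le t_2}N_t$ is positive on a subset of $B$ of measure $\gg|B|$. Letting $t_1\to\infty$, we see that the set in question has measure $\gg|B|$ in every $B$. Now apply Lebesgue's density theorem.
\end{proof}

Given numbers $\delta_t>0$, put
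$$
V_t=2^t\delta_t^n,\qquad G_t=V_t/t^{n+1}.
$$
We consider two cases.
\begin{itemize}
\item[(A)] $n\ge4$, $\kappa\le n/2$ and $1\le V_t\le t^{n+1}$.
\item[(B)] $\delta_t=2^{-\gamma t}$ with $0<\gamma<1/\max(n,2\kappa-1)$.
\end{itemize}
We shall construct functions $N_t(x)$ which count some of the prime points $v$ with
\begin{equation}\label{block}
2^{t-1}<v_0\le2^t,\qquad0<v_0f_i(x)-v_i<\delta_t\quad(1\le i\le n).
\end{equation}

\begin{theorem}\label{moments}
The functions $N_t$ can be chosen so that the following hold.
\begin{itemize}
\item[(i)] In cases (A) and (B), we have \eqref{first}.
\item[(ii)] In cases (A) and (B), we have \eqref{second}. Moreover, for any $n$ and $\kappa$, if $1\le V_t\le t^{n+1}$, then the set of $x\in U$ for which some prime point satisfies $2^{t-1}<v_0\le2^t$ and $\max_i|v_0f_i(x)-v_i|<\delta_t$ has measure $O(G_t)$.
\end{itemize}
\end{theorem}

Theorem \ref{all} follows from case (B) and Lemma \ref{metric}. To deduce Theorem \ref{main}, note that \eqref{series} converges if and only if $\sum_t2^t\psi(2^t)^n/t^{n+1}$ does. In the case of divergence, take $\delta_t=\min(\psi(2^t),(t^{n+1}2^{-t})^{1/n})$ and discard those $t$ with $V_t<1$. Then $\sum G_t$ still diverges, and Lemma \ref{metric} applies. In the case of convergence, take $\delta_t=\max(\psi(2^{t-1}),2^{-t/n})$. Then $\sum G_t<\infty$, and the last assertion of (ii) and the Borel--Cantelli lemma finish the proof.

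\section{Proof of Theorem \ref{moments}(\MakeLowercase{i})}

We write
$$
Q=2^t,\qquad\delta=\delta_t,\qquad V=Q\delta^n,\qquad R=(Q/\delta)^{1/2},\qquad\ell=R\delta=(Q\delta)^{1/2}.
$$
We always take $Q$ large, and $o(1)$ refers to $Q\to\infty$.

\subsection{Nondivergence and a sieve majorant}
A function $\varphi$ is \emph{$(C,\alpha)$-good} on a ball if
$$
|\{x\in B:|\varphi(x)|<\epsilon\sup\nolimits_B|\varphi|\}|\le C\epsilon^\alpha|B|
$$
for all sub-balls $B$ and all $\epsilon>0$. Polynomials of bounded degree are good with uniform constants. So are the members of a finite-dimensional space of analytic functions, on a small enough ball, and so is the length of a vector of good functions. See \cite[\S3]{KM} and \cite[\S3]{BKM}. We take $U$ so small that all polynomials of degree at most $n+1$ in the quotients $F_j/F_i$ and their first derivatives are uniformly good on $3^{n+2}U$.

\begin{lemma}[Bernik, Kleinbock, Margulis]\label{nondiv}
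Let $\Gamma$ be a discrete subgroup of rank $r$ of a Euclidean space, let $B$ be a ball, and let $L_x$, $x\in3^rB$, be a continuous family of linear maps on this space. Put $A_xh=(L_xh,ah)$, where $a>0$. Suppose that, for each nonzero subgroup $\Delta\subset\Gamma$, the covolume $\cov(A_x\Delta)$ is $(C,\alpha)$-good on $3^rB$ and is at least $Z\ge1$ somewhere on $B$. Then the set of $x\in B$ for which $A_x\Gamma$ has a nonzero vector of length at most $Z^{1/(2r)}$ has measure $O(Z^{-\alpha/(2r)}|B|)$. The implied constant depends only on $C$, $\alpha$ and the dimensions.
\end{lemma}

\begin{proof}
Apply \cite[Theorem 6.2]{BKM} to $\{0\}\times\Gamma$ and the invertible maps $(y,h)\mapsto Z^{-1/r}(y+L_xh,ah)$.
\end{proof}

If $\Delta$ spans the $k$-dimensional space $\mathcal V$, then the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\cov(A_x\Delta)^2=\cov(\Delta)^2\sum_ja^{2(k-j)}\big|\textstyle\bigwedge^j(L_x|_{\mathcal V})\big|^2.
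\end{equation}
From now on $\alpha$ denotes a positive constant which may change from place to place. The next lemma is a variant of \cite[Theorem 1.4]{BKM}.

\begin{lemma}\label{small}
Let $a_0>0$ and $a_1,Y\ge1$. The set of $x\in U$ for which some nonzero $h\in\Z^{n+1}$ satisfies
$$
|h\cdot F(x)|\le a_0,\qquad|h\cdot\partial_1F(x)|\le a_1,\qquad|h|\le Y
$$
has measure $O((a_0a_1Y^{n-1})^\alpha)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{nondiv} with $A_xh=(h\cdot F/a_0,\,h\cdot\partial_1F/a_1,\,h/Y)$. By nondegeneracy, $\sup_U|u\cdot F|\gg1$ for unit vectors $u$. So for rank $k\le n$ the term $j=1$ of \eqref{CB} shows that the covolume is somewhere $\gg Y^{1-n}/a_0$. For $k=n+1$, the term $j=2$ shows that it is at least $Y^{1-n}/(a_0a_1)$.
\end{proof}

Let $w\to\infty$ sufficiently slowly with $Q$, and put $W=\prod_{p\le w}p$. Let $\vartheta(m)=\log m$ if $m$ is prime and $\vartheta(m)=0$ otherwise, and put $\lambda=\frac{\varphi(W)}W\vartheta$. We call a random vector $X\in\Z^r$, or its law, \emph{$\eta$-uniform} if it lies in each residue class modulo each $k\le Q^\eta$ with probability $k^{-r}+O(Q^{-\eta})$.

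\begin{lemma}\label{sieve}
Fix $\eta>0$ and $m_0\ge1$. There is a function $\nu:\Z\to[0,\infty)$ with the following properties, where $\nu^*(m)=\frac W{\varphi(W)}1_{(m,W)=1}\nu(m)$.
\begin{itemize}
\item[(a)] $\nu^*(p)\gg\log Q$ for primes $p>Q^{1/2}$, and $\nu(m)\le Q^{o(1)}$ for $0<m\ll Q$.
\item[(b)] Let $r,m\le m_0$ and let $X\in\Z^r$ be $\eta$-uniform. Let $l_1,\dots,l_m$ be distinct nonzero linear forms with coefficients in $\{0,1\}$, and let $b_j=O(Q)$ be coprime to $W$. Then $\E\prod_j\nu(Wl_j(X)+b_j)=1+o(1)$.
\item[(c)] For such $X$ we have $\E\prod_i\nu^*(X_i)=1+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=Q^\theta$, with $\theta>0$ small in terms of $\eta$ and $m_0$, and take
$$
\nu(m)=c_\chi\frac{\varphi(W)}W\log D\,\Big(\sum_{k\mid m}\mu(k)\chi\Big(\frac{\log k}{\log D}\Big)\Big)^2.
$$
Here $\chi$ is smooth and supported on $[-1,1]$, $\chi(0)=1$, and $c_\chi$ is a normalising constant. Then (a) is clear. For $X$ uniformly distributed on $[1,Q]^r$, part (b) is the linear forms estimate of Green and Tao \cite[Theorem D.3 and the proof of Proposition 6.4]{GT}. On expanding the squares, the expectation becomes a sum of at most $D^{2m}$ probabilities of unions of residue classes, to moduli at most $D^{2m}$, with coefficients $O(\log^mD)$. Passing to another $\eta$-uniform $X$ therefore changes it by $O(D^{2m(r+2)}Q^{-\eta})=o(1)$. Part (c) follows in the same way after conditioning on $X$ modulo $W$.
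\end{proof}

\subsection{Reduction to counting in parallelepipeds}\label{reduction}
For $1\le T\le R$ let
$$
K_T(x)=\Big\{sF(x)+\sum_{k=1}^dy_k\partial_kF(x)+z:\ |s|\le Q,\ |y_k|\le T\delta,\ z\in\{0\}^{d+1}\times[-\delta,\delta]^{n-d}\Big\}.
$$
This parallelepiped has volume $\asymp T^dV$ and contains a ball of radius $\gg\delta$ about $0$. We call it \emph{$\eta$-full} if $Q^{-\eta}K_T(x)$ contains a basis of $\Z^{n+1}$. If it is not, then Mahler's theorem on polar bodies \cite[Ch.~VIII]{Cas2} gives a nonzero $h\in\Z^{n+1}$ with
$$
|h\cdot F(x)|\ll Q^{\eta-1},\qquad|h\cdot\partial_1F(x)|\ll Q^\eta/(T\delta),\qquad|h|\ll Q^\eta/\delta.
$$
So Lemma \ref{small} shows, for $T\le1/\delta$, that
\begin{equation}\label{notfull}
|\{x\in U:K_T(x)\text{ is not $\eta$-full}\}|\ll\big(Q^{(n+1)\eta}/(TV)\big)^\alpha.
\end{equation}
A \emph{$T$-cube} is a dyadic cube in $\R^d$ whose side is the largest power of $2$ not exceeding $T\delta/Q$. We call it $\eta$-full if it contains a point $x\in U$ for which $K_T(x)$ is $\eta$-full.

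For $E\subset2U$ put
$$
\Omega_E=\big\{qF(x)-z:\ Q/2<q\le Q,\ x\in E,\ z\in\{0\}^{d+1}\times[\delta/3,2\delta/3]^{n-d}\big\}.
$$
Its volume is a constant multiple of $V(Q/\delta)^d|E|$. Let
$$
S(E)=\sum_{v\in\Omega_E\cap\Z^{n+1}}\prod_{i=0}^n\vartheta(v_i),
$$
and define $S^*(E)$ in the same way with $\nu^*$ in place of $\vartheta$.

Let $J$ be a $T$-cube and $x_0\in J$. Use the coordinates $(s/Q,y/(T\delta),z/\delta)$ attached to $K_T(x_0)$. Since $Q(T\delta/Q)^2\le\delta$, Taylor's formula shows that $\Omega_J$ is then the image of a unit cube under a triangular map which is bi-Lipschitz with bounded constants. Hence the $\epsilon K_T(x_0)$-neighbourhood of its boundary has volume $O(\epsilon\vol\Omega_J)$. If $J$ is $\eta$-full, tiling by a fundamental domain shows that each residue class modulo $k\le Q^\eta$ has $(k^{-n-1}+O(Q^{-\eta}))\vol\Omega_J$ points in $\Omega_J$. By Lemma \ref{sieve},
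\begin{equation}\label{upper}
S(J)\ll S^*(J)=(1+o(1))\vol\Omega_J\qquad\text{for $\eta$-full }J.
\end{equation}
For the largest cubes we shall prove much more.

\begin{proposition}\label{count}
Fix $\gamma<1/\max(3,n-1,2\kappa-1)$ and let $Q^{-\gamma}\le\delta\le1$. For some fixed $\eta>0$ there is a family of $\eta$-full $R$-cubes, covering $U$ up to measure $o(1)$, such that
$$
S(J)=(1+o(1))\vol\Omega_J
$$
uniformly for $J$ in the family.
\end{proposition}

The hypothesis holds in both cases (A) and (B); note that $\kappa=2$ when $n=2$. We now deduce Theorem \ref{moments}(i). Put $T_0=1$ in case (B). In case (A) put $T_0=Q^{\varepsilon/2}$, where the small constant $\varepsilon>0$ will be chosen in \S\ref{near}. By \eqref{notfull}, for small $\eta$ there is a family $\mathcal G_t$ of $\eta$-full $T_0$-cubes which covers $U$ up to measure $o(1)$. For now, any such family will do. Let $\mathcal P_t$ be the set of prime points in $\bigcup_{J\in\mathcal G_t}\Omega_J$. For $v\in\mathcal P_t$ put
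$$
I_v=(v_1/v_0,\dots,v_d/v_0)+(0,c_0\delta/Q)^d,
$$
where the constant $c_0$ is so small that \eqref{block} holds for all $x\in I_v$. Define
$$
N_t=\sum_{v\in\mathcal P_t}1_{I_v}.
$$

Let $B\subset U$ be a ball, and let $E$ be the union of the cubes of Proposition \ref{count} which lie in $\frac12B$. Write $E=E_1\sqcup E_2$, where $E_1$ is the part covered by $\mathcal G_t$. Then $|E_2|=o(1)$. Applying \eqref{upper} to cubes of both sizes, we get
$$
S(E_2)\ll S^*(E)-S^*(E_1)=o(\vol\Omega_E).
$$
Hence $S(E_1)\sim\vol\Omega_E\gg V(Q/\delta)^d|B|$. Each prime point $v\in\Omega_{E_1}$ has weight $O(t^{n+1})$ in $S(E_1)$ and satisfies $I_v\subset B$. This proves \eqref{first}. The rest of this section is devoted to Proposition \ref{count}.

\subsection{The coordinate slices}
For $0\le i\le n$ let $\R_i=\{v\in\R^{n+1}:v_i=0\}$ and $\Z_i=\R_i\cap\Z^{n+1}$. Put
$$
K^{(i)}(x)=\Big\{\sum_ky_k\partial_k(F/F_i)(x)+z:\ |y|\le\ell,\ z\in\R_i,\ |z|\le\delta\Big\}\subset\R_i.
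$$
The support function of this convex body is
$$
\|h\|_{i,x}=\delta|h|+\ell\,|\nabla(h\cdot F/F_i)(x)|\qquad(h\in\R_i).
$$
Each of $K^{(i)}(x)$ and $K_R(x)\cap\R_i$ lies in a bounded dilate of the other. One inclusion follows from the quotient rule, and the other by applying the projection $v\mapsto v-(v_i/F_i)F$.

\begin{lemma}\label{slices}
Let $U_Q$ be the set of $x\in U$ such that $\|h\|_{i,x}\ge Q^{4\eta}$ for all $i$ and all nonzero $h\in\Z_i$. If $\eta>0$ is small enough, then $|U\setminus U_Q|=o(1)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{nondiv} with $\Gamma=\Z_i$, $a=\delta$ and $L_xh=\ell\,\nabla(h\cdot F/F_i)(x)$. Let $\mathcal V\subset\R_i$ be a real subspace of dimension $k\ge1$. By nondegeneracy, $L_x|_{\mathcal V}$ is nonzero somewhere on $U$. If $k>\kappa$, then it has rank at least two somewhere on $U$. This follows from the definition of $\kappa$, applied to $F_i$ and a basis of $\mathcal V$, and from analyticity. By compactness of the Grassmannians, the resulting lower bounds are uniform in $\mathcal V$. By \eqref{CB}, the covolume of a subgroup of rank $k$ is therefore somewhere
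$$
\gg\ell\delta^{k-1}\ge(Q\delta^{2\kappa-1})^{1/2}\quad(k\le\kappa),\qquad\gg\ell^2\delta^{k-2}\ge Q\delta^{n-1}\quad(\kappa<k\le n).
$$
Both bounds exceed a fixed positive power of $Q$.
\end{proof}

We fix such an $\eta$, so small that
\begin{equation}\label{L}
L:=\ell Q^{-\eta}\quad\text{satisfies}\quad Q^{1/3+\eta}\le L\le Q^{1/2}.
\end{equation}
Let $x\in U_Q$. By the theory of reduced bases and Mahler's theorem \cite[Ch.~VIII]{Cas2}, there are a basis $e_1,\dots,e_n$ of $\Z_i$ and positive numbers $r_k\ll Q^{-4\eta}$ such that $\sum c_ke_k$ has $K^{(i)}(x)$-norm $\asymp\max_kr_k|c_k|$ for all real $c_k$. We choose them measurably in $x$ and put
$$
A_i(x)=\Big\{\sum_kc_ke_k:\ c_k\in\Z,\ |c_k|\le Q^{-\eta}/r_k\Big\}.
$$
Then $A_i(x)\subset O(Q^{-\eta})K_R(x)$, and its elements have length $O(L)$. Its sides have length $\gg Q^{3\eta}$, so a random element is $\eta$-uniform in $\Z_i$. For $j\ne i$ let $\sigma_{i,j,x}$ be the law of the $j$th coordinate of such an element. This law is also $\eta$-uniform. Finally $K_R(x)$ is $\eta$-full, since the bases for $i=0$ and $i=1$ together span $\R^{n+1}$.

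The measure $\sigma_{i,j,x}$ may be supported on a very sparse set. The next lemma shows that this sparseness disappears when $x$ varies. Its proof uses a covering argument in the style of inhomogeneous transference \cite{BV}.

\begin{lemma}\label{flatten}
If $m$ is a large enough constant and $x_1,\dots,x_m$ are independent and uniformly distributed in $U_Q$, then
$$
\E\,\|\sigma_{i,j,x_1}*\dots*\sigma_{i,j,x_m}\|_\infty\ll1/L.
$$
\end{lemma}

\begin{proof}
The left side is at most $\int_0^1(\E_x|\widehat\sigma_{i,j,x}(\theta)|)^m\,d\theta$. So it suffices to prove that
$$
\E_x|\widehat\sigma_{i,j,x}(\theta)|\ll Z^{-\alpha},\qquad\text{where }Z^3=\min(L\|\theta\|,Q^\eta).
$$
We may assume that $Z$ is large. Let $E$ be the set of $x\in U_Q$ with $|\widehat\sigma_{i,j,x}(\theta)|\ge1/Z$. We show that $|E|\ll Z^{-\alpha}$.

Let $x\in E$. The Fourier transform is a product of normalised Dirichlet kernels, so $\|\theta e_{k,j}\|\ll ZQ^\eta r_k$ for every $k$. Let $\mathbf1_j$ be the $j$th unit vector. As the $e_k$ form a basis, there is $h_x\in\Z_i+\theta\mathbf1_j$ with $|h_x\cdot e_k|\ll ZQ^\eta r_k$ for every $k$. Thus
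$$
\|h_x\|_{i,x}\ll ZQ^\eta.
$$
The function $\varphi_x(y)=\ell\,|\nabla(h_x\cdot F/F_i)(y)|$ is $O(ZQ^\eta)$ at $y=x$. On the other hand, $\sup_U\varphi_x\gg\ell|h_x|\ge\ell\|\theta\|\ge Z^3Q^\eta$. So there is a ball $B_x\subset3U$, centred at $x$, with $\sup_{B_x}\varphi_x=Z^2Q^\eta$.

If $y\in E\cap B_x$, then $h_x-h_y\in\Z_i$ and $\|h_x-h_y\|_{i,y}\ll Z^2Q^\eta\le Q^{2\eta}$. Since $y\in U_Q$, this forces $h_x=h_y$, and so $\varphi_x(y)\ll ZQ^\eta$. As $\varphi_x$ is good, we obtain $|E\cap B_x|\ll Z^{-\alpha}|B_x|$. By Vitali's lemma, $E$ is covered by balls $B_x$ for which the balls $\frac15B_x$ are disjoint. Summing over them gives the claim.
\end{proof}

\subsection{Concatenation of box norms}
Choose constants $c_1,c_2>0$ such that all coordinates of points of $\Omega_{2U}$ lie in $[c_1Q,c_2Q]$. Fix $1\le b\le W$ coprime to $W$. Let $I$ be the interval of integers $m$ with $c_1Q/2\le Wm+b\le2c_2Q$, and identify it with a cyclic group. On this group put
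$$
g(m)=\lambda(Wm+b)-1,\qquad\bar\nu(m)=\tfrac12\big(1+\nu(Wm+b)\big),
$$
so that $|g|\ll\bar\nu$. All estimates will be uniform in $b$.

We call a probability measure on $\Z$ \emph{admissible} if it is symmetric, $\eta$-uniform and supported on integers of size $O(L)$. The $\sigma_{i,j,x}$ are admissible, and so are convolutions of boundedly many admissible measures. Let $\Sigma=(\sigma_1,\dots,\sigma_s)$ be a list of admissible measures. We write $\bk\sim\Sigma$ if $k_1,\dots,k_s$ are independent and $k_j$ has law $\sigma_j*\sigma_j$. With $\Delta_ku(m)=u(m)u(m+k)$ and $\Delta_\bk=\Delta_{k_1}\cdots\Delta_{k_s}$, the \emph{box norm} of a real function $u$ is defined by
$$
\|u\|_\Sigma^{2^s}=\E_m\E_{\bk\sim\Sigma}\,\Delta_\bk u(m)\ge0.
$$
It satisfies the Gowers--Cauchy--Schwarz inequality \cite[Appendix B]{GT},
\begin{equation}\label{GCS}
\Big|\E_m\E_{\bk\sim\Sigma}\prod_{\omega\in\{0,1\}^s}u_\omega(m+\omega\cdot\bk)\Big|\le\prod_\omega\|u_\omega\|_\Sigma.
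\end{equation}

All our lists will have length bounded in terms of $n$ and the constant in Lemma \ref{flatten}, and we choose $m_0$ in Lemma \ref{sieve} accordingly. By that lemma, every subproduct of $\prod_\omega\bar\nu(m+\omega\cdot\bk)$ has mean $1+o(1)$. Here wrapping around affects only a proportion $O(Q^{-1/3})$ of the $m$ and is negligible. Consequently, for lists $\Sigma$ and $\Pi$ of lengths $s\ge1$ and $p\ge0$,
\begin{equation}\label{pseudo}
\E_{\bk\sim\Pi}\|\Delta_\bk g\|_\Sigma^{2^s}=\|g\|_{\Sigma,\Pi}^{2^{s+p}}\ll1,\qquad\E_{\bk\sim\Pi}\|\Delta_\bk\bar\nu-1\|_\Sigma^{2^s}=o(1).
\end{equation}

For nonnegative quantities write $X\prec X'$ if $X^C\le CX'+o(1)$ for a constant $C\ge1$. This relation is transitive, and by Jensen's inequality it is preserved under averaging. The next lemma adapts the argument of \cite{Kuc,KKL} to the unbounded function $g$.

\begin{lemma}\label{concat}
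Let $\tau_{1,x},\dots,\tau_{n,x}$ be admissible measures depending on a random variable $x$, and let $m$ be a fixed power of $2$. Then
$$
\E_x\|g\|_{\tau_{1,x},\dots,\tau_{n,x}}\prec\E_{\mathbf x}\|g\|_{\Sigma_{\mathbf x}}.
$$
Here $\mathbf x$ is a tuple of independent copies of $x$, and $\Sigma_{\mathbf x}$ is a list whose length is at least $2$ and depends only on $n$ and $m$. Each entry has the form $\tau_{j,x_1}*\dots*\tau_{j,x_m}$, where $x_1,\dots,x_m$ are distinct members of $\mathbf x$.
\end{lemma}

\begin{proof}
\emph{One step.} Let $\tau_x$ be an admissible measure, $\Sigma_x$ a nonempty list, and $\Pi$ a list which does not depend on $x$. We claim that
\begin{equation}\label{step}
\E_x\|g\|_{\tau_x,\Sigma_x,\Pi}\prec\E_{x,x'}\|g\|_{\tau_x*\tau_{x'},\Sigma_x,\Sigma_{x'},\Pi}.
\end{equation}
Let $s$ be the length of $(\tau_x,\Sigma_x)$. For $\bk\sim\Pi$ put $u=\Delta_\bk g$ and
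$$
\mathcal D_x(y)=\E_{\mathbf j\sim(\tau_x,\Sigma_x)}\prod_{\omega\in\{0,1\}^s\setminus\{0\}}u(y+\omega\cdot\mathbf j)\qquad(y\in I).
$$
A fixed power of the left side of \eqref{step} is at most $\E_{\bk,y}\,u(y)\E_x\mathcal D_x(y)$. By Cauchy--Schwarz, the square of this is
$$
\ll\E_{x,x'}\E_{\bk,y}\,\Delta_\bk\bar\nu(y)\,\mathcal D_x(y)\mathcal D_{x'}(y).
$$
We may replace $\Delta_\bk\bar\nu$ by $1$ with error $o(1)$. To see this, apply \eqref{GCS} for the list $(\tau_x,\Sigma_x,\tau_{x'},\Sigma_{x'})$, with $\Delta_\bk\bar\nu-1$ at the vertex $0$ and $u$ or $1$ at the other vertices, and then use H\"older's inequality and \eqref{pseudo}.

Now fix $\bk$ and the first components $j_1,j_1'$ of the shifts in $\mathcal D_x$ and $\mathcal D_{x'}$. What remains of $\E_y\mathcal D_x\mathcal D_{x'}$ is an average of the type \eqref{GCS} for the list $(\Sigma_x,\Sigma_{x'})$. The function at the vertex $0$ is $u(\cdot+j_1)u(\cdot+j_1')$, a translate of $\Delta_{j_1-j_1'}u$. The other functions are $\Delta_{j_1}u$, $\Delta_{j_1'}u$ or $1$. The variable $j_1-j_1'$ has law $(\tau_x*\tau_{x'})*(\tau_x*\tau_{x'})$. So \eqref{GCS}, H\"older's inequality in $(\bk,j_1,j_1')$ and \eqref{pseudo} give \eqref{step}.

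\emph{The case $m=2$.} Consider a list made of entries $\tau_{1,x},\dots,\tau_{r,x}$, further entries $\sigma_{j,x}$, and a list $\Pi$ independent of $x$. If $r=1$, assume that there is at least one $\sigma_{j,x}$. We show by induction on $r$ that its mean norm is $\prec$ that of a list made of $\Pi$, one or more copies $\sigma_{j,x_a}$ of each $\sigma_{j,x}$, and measures $\tau_{j,x_a}*\tau_{j,x_{a'}}$ with $a\ne a'$.

There is nothing to prove for $r=0$. For $r\ge1$, apply \eqref{step} to $\tau_{r,x}$. Next freeze $x'$, move the entries which depend only on $x'$ into $\Pi$, and apply the induction hypothesis in $x$. Here the new entry $\tau_{r,x}*\tau_{r,x'}$ counts as one of the $\sigma_{j,x}$. This does not duplicate $\tau_{1,x'},\dots,\tau_{r-1,x'}$. Finally freeze all copies of $x$ and apply the induction hypothesis in $x'$. The resulting list has the required form.

The general case follows by repeating the case $m=2$ with $\mathbf x$ in place of $x$.
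\end{proof}

\subsection{End of the proof}
For an interval $I'$, the normalised Gowers norm is given by
$$
\|u\|_{U^s(I')}^{2^s}=\sum_{m\in\Z,\,\bk\in\Z^s}\Delta_\bk(u1_{I'})(m)\Big/\sum_{m\in\Z,\,\bk\in\Z^s}\Delta_\bk1_{I'}(m).
$$
Apart from the sieve, the following is our only input about primes.

\begin{lemma}[Matom\"aki, Radziwi{\l}{\l}, Shao, Tao, Ter\"av\"ainen]\label{short}
Fix $s\ge1$ and $A,\epsilon>0$. Let $X^{1/3+\epsilon}\le H\le X^{1-\epsilon}$, with $X$ large in terms of $w$. For all $y\in[X,2X]$ outside a set of measure $O(X\log^{-A}X)$,
$$
\max_{1\le b\le W,\ (b,W)=1}\Big\|\frac{\varphi(W)}W\Lambda(W\cdot+b)-1\Big\|_{U^s(y,y+H]}=o_{w\to\infty}(1).
$$
\end{lemma}

\begin{proof}
See \cite[Theorem 1.3(i)]{MRSTT}.
\end{proof}

\begin{lemma}\label{boxsmall}
For each $i$ we have $\E_{x\in U_Q}\|g\|_{(\sigma_{k,i,x})_{k\ne i}}=o(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{concat}, with $m$ as in Lemma \ref{flatten}, and let $s$ be the length of the resulting list $\Sigma=\Sigma_{\mathbf x}$. Let $K$ be a large constant. With probability $1-O(1/K)$, every entry of $\Sigma$ is bounded pointwise by $K/L$. Suppose that this happens.

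Cut $I$ into consecutive intervals $I'$ of length $\lceil KL\rceil$, starting from a random offset and discarding two end pieces. If a cube $(y+\omega\cdot\bk)_\omega$ does not lie in a single $I'$, then $y$ lies in an end piece or within $O(L)$ of a cut. These $y$ are covered by intervals of length $\asymp L$ and total density $O(1/K)$. By Lemma \ref{sieve}, they contribute $O(1/K)$ to $\|g\|_\Sigma^{2^s}$.

The other cubes contribute $\sum_{I'}\|g1_{I'}\|_\Sigma^{2^s}$. Since $s\ge2$, fixing one $k_j$ in such a term leaves a nonnegative quantity. So we may replace the laws of $k_1,\dots,k_s$, one at a time, by $K/L$ times counting measure. This gives
$$
\|g\|_\Sigma^{2^s}\ll K^{-1}+K^{2s}\,\E_{I'}\|g\|_{U^s(I')}^{2^s}.
$$
After averaging over the offset, the last mean is $o(1)$ by \eqref{L} and Lemma \ref{short}. Here we bound $g$ by $O(\log Q)$ on the exceptional intervals, and higher prime powers are negligible. Thus $\E_{\mathbf x}\|g\|_{\Sigma_{\mathbf x}}^{2^s}\ll1/K+o(1)$ for every $K$, and the lemma follows.
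\end{proof}

We pass from box norms to the count of prime points by the relative counting lemma \cite[Theorem 2.17]{CFZ}, which we state in the form that we need.

\begin{lemma}[Conlon, Fox, Zhao]\label{CFZ}
For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. Let $A_0,\dots,A_n$ be finite sets, and let $0\le u_i\le\nu_i$ and $0\le\tilde u_i\le1$ be functions on $\prod_{k\ne i}A_k$. Choose $a_k^0,a_k^1\in A_k$ independently and uniformly. For $\omega\in\{0,1\}^{\{k:k\ne i\}}$ write $a^\omega=(a_k^{\omega_k})_{k\ne i}$. Suppose that every subproduct of $\prod_i\prod_\omega\nu_i(a^\omega)$ has mean within $\epsilon'$ of $1$, and that $\E\prod_\omega(u_i-\tilde u_i)(a^\omega)\le\epsilon'$ for each $i$. Then the means of $\prod_iu_i$ and $\prod_i\tilde u_i$ over $\prod_kA_k$ differ by at most $\epsilon$.
\end{lemma}

In \cite{CFZ} the last hypothesis is stated for the cut norm, which is at most the box norm used here.

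\begin{proof}[Proof of Proposition \ref{count}]
Let $x\in U_Q$ and let $J=J(x)$ be the $R$-cube containing $x$. This cube is $\eta$-full. For $a_k\in A_k(x)$, translation by $W(a_0+\dots+a_n)$ changes the set $\Omega_J\cap\Z^{n+1}$ by $O(WQ^{-\eta}\vol\Omega_J)$ points. Since $a_{i,i}=0$, it follows that
\begin{equation}\label{shift}
\frac{S(J)}{\vol\Omega_J}=(1+o(1))\,\E_v\,\E_{a_0,\dots,a_n}\prod_{i=0}^n\lambda\Big(v_i+W\sum_{k\ne i}a_{k,i}\Big)+o(1).
\end{equation}
Here $v$ is uniformly distributed among the integer points of $\Omega_J$ with all coordinates coprime to $W$. Put
$$
\mathcal N_i(x,y)=\E\prod_\omega(\lambda-1)\Big(y+W\sum_{k\ne i}a^{\omega_k}_{k,i}\Big)\ge0.
$$
For each $v$, apply Lemma \ref{CFZ} to the functions obtained from $\lambda/C$, $\nu$ and the constant $1/C$, with $C$ a large constant. The hypothesis on $\nu$ holds by Lemma \ref{sieve}(b). We find that the inner mean in \eqref{shift} is always $O(1)$, and that it is close to $1$ whenever all the $\mathcal N_i(x,v_i)$ are small.

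The points $v$ with a given value of $v_i$ lie in a translate of $O(1)K^{(i)}(x)$. This body has $n$-dimensional volume $\ll\ell^d\delta^{n-d}\ll\vol\Omega_J/Q$, and $WQ^{-\eta}K^{(i)}(x)$ contains a basis of $W\Z_i$. So $v_i$ takes each value with probability $O(W/(\varphi(W)Q))$. The mean of $\mathcal N_i(x,Wm+b)$ over $m\in I$, with the shifts taken cyclically, is the $2^n$th power of the norm in Lemma \ref{boxsmall}. Therefore $\E_{x\in U_Q}\E_v\,\mathcal N_i(x,v_i)=o(1)$, and hence
$$
\int_{U_Q}\Big|\frac{S(J(x))}{\vol\Omega_{J(x)}}-1\Big|\,dx=o(1).
$$
Markov's inequality and Lemma \ref{slices} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{moments}(\MakeLowercase{ii})}

\subsection{Direct applications of the sieve}
We begin with the last assertion of (ii). Take $T=Q^{1/(2n)}$ and $\eta$ small. By \eqref{notfull}, the $\eta$-full $T$-cubes cover $U$ up to measure $O(Q^{-\alpha})=O(G_t)$. Let $J$ be one of them, and let $x_0\in J$ be a point for which $K_T(x_0)$ is $\eta$-full. Every $v$ that approximates a point of $J$ in the required way lies in $O(1)K_T(x_0)$. By Lemma \ref{sieve}, this body contains $O(T^dG_t)$ prime points. Each of them accounts for a set of $x$ of measure $O((\delta/Q)^d)=O(T^{-d}|J|)$. Summing over $J$ proves the assertion.

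We turn to \eqref{second}. By \eqref{upper}, every ball or cube $I$ of diameter $\gg T_0\delta/Q$ satisfies
\begin{equation}\label{local}
\sum_{v\in\mathcal P_t,\ I_v\cap I\ne\emptyset}|I_v|\ll G_t|I|.
\end{equation}
In case (B) we have $T_0=1$. So $N_t\ll G_t$ everywhere, and \eqref{second} follows.

From now on we are in case (A). In particular $d\ge2$, as curves have $\kappa=n$. Let $Q',\delta',V'$ be the parameters belonging to $t'\le t$. If $Q'<Q^{1-\varepsilon}$, then \eqref{local} applies to $I=I_{v'}$ for each $v'\in\mathcal P_{t'}$. Using it a second time, for $t'$ and $I=B$, we get
$$
\int_BN_tN_{t'}\ll G_t\sum_{I_{v'}\cap B\ne\emptyset}|I_{v'}|\ll G_tG_{t'}|B|.
$$
When $t=t'$, the pairs with $v=v'$ contribute $O(G_t|B|)$. So it remains to choose $\varepsilon$ and $\mathcal G_t$ such that
\begin{equation}\label{pairs}
\sum_{\substack{v\in\mathcal P_t,\ v'\in\mathcal P_{t'}\\ v\ne v'}}|I_v\cap I_{v'}\cap B|\ll\frac{VV'|B|}{(\log Q)^{2n+2}}\qquad(Q^{1-\varepsilon}\le Q'\le Q).
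\end{equation}
A given $v$ may have too few integer neighbours $v'$ for a sieve to be useful, so we shall sieve the pairs themselves.

\subsection{Transversality at typical points}
Put $H=Q^{1/n}$ and $\beta=1/(4n)$. For $h,h'\in\R^{n+1}$ let
$$
D_h=h\cdot\partial_1F,\qquad D_{h,h'}=(h\cdot\partial_1F)(h'\cdot\partial_2F)-(h\cdot\partial_2F)(h'\cdot\partial_1F).
$$
These functions do not depend on $h_0$ or $h_0'$.

\begin{proposition}\label{transversal}
There is $c\in(0,\beta/4)$ with the following property. Let $\mathcal H(x)$ be the set of nonzero $h\in\Z^{n+1}$ with $|h|\le HQ^c$ and $|h\cdot F(x)|\le Q^{c-1}$. Then for all $x\in U$ outside a set of measure $o(1)$,
\begin{equation}\label{trans}
|D_h(x)|\ge HQ^{-\beta},\qquad|D_{h,h'}(x)|\ge H^2Q^{-\beta}.
\end{equation}
The first bound holds for all $h\in\mathcal H(x)$, and the second for all linearly independent $h,h'\in\mathcal H(x)$.
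\end{proposition}

We need two lemmas.

\begin{lemma}\label{thick}
Let $|\bh|,|\bh'|\le HQ^{\beta/4}$, let $\sigma>0$, and let $\mathcal C\subset3U$ be a cube of side $Q^{-2\beta}$.
\begin{itemize}
\item[(a)] If $|D_h|\ge\frac12HQ^{-\beta}$ somewhere on $\mathcal C$, then $\|\bh\cdot f\|\le\sigma$ on a proportion $O(\sigma)$ of $\mathcal C$.
\item[(b)] If $|D_{h,h'}|\ge\frac12H^2Q^{-\beta}$ somewhere on $\mathcal C$, then $\max(\|\bh\cdot f\|,\|\bh'\cdot f\|)\le\sigma$ on a proportion $O(\sigma^2)$ of $\mathcal C$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $H=Q^{4\beta}$. In (a), the function $D_h$ has constant order of magnitude on $\mathcal C$, and $\bh\cdot f$ varies by $\gg Q^\beta$ along each segment crossing $\mathcal C$ in the direction $x_1$. This gives (a).

For (b), fix $x_3,\dots,x_d$ and consider the map $(x_1,x_2)\mapsto(\bh\cdot f,\bh'\cdot f)$. At the given point, its derivative has least singular value $\gg HQ^{-5\beta/4}$. The derivative varies by $O(HQ^{-7\beta/4})$ on $\mathcal C$. So the map is injective, and its Jacobian has constant order of magnitude, say $D$. The image has area $\asymp DQ^{-4\beta}\gg Q^{3\beta}$ and perimeter $O(Q^{9\beta/4})$. Hence $O(DQ^{-4\beta})$ integer points lie within distance $1$ of it, and each contributes area $O(\sigma^2/D)$.
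\end{proof}

The second lemma is a local analytic version of the classical fact that a general hyperplane section of a nondegenerate variety spans its hyperplane.

\begin{lemma}\label{bertini}
There are $x\in U$ and $h\in\R^{n+1}$, with $h\cdot F(x)=0$ and $D_h(x)\ne0$, such that the values of $F$ on the germ of $\{h\cdot F=0\}$ at $x$ span a space of dimension $n$.
\end{lemma}

\begin{proof}
Let $x^0$ be the centre of $U$, and let $h$ vary near $(-x^0_1,1,0,\dots,0)$. Put $z=h\cdot F(x)$. Near $x^0$, the set $M_h=\{x:z=0\}$ is a connected analytic graph over the variables $x_2,\dots,x_d$. Let $\mathcal A(h)$ be the space of vectors orthogonal to $F(M_h)$. If the lemma fails, then $\dim\mathcal A(h)\ge2$ for all $h$. Near a point where this dimension is least, $\mathcal A(h)$ is the kernel of an analytic matrix of constant rank. We restrict $h$ to a small ball there, so that $\mathcal A$ is an analytic vector bundle.

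Let $u(h)$ be any analytic section of $\mathcal A$. Then $u(h)\cdot F(x)=z\,a(x,h)$ with $a$ analytic. Differentiating with respect to $h$ in a direction $e$, we get $(\partial_eu)\cdot F=a\,(e\cdot F)$ on $M_h$. So for $x\in M_h$ the number $a(x,h)$ is an eigenvalue of the Jacobian matrix of $u$ at $h$. Therefore
\begin{equation}\label{constant}
a(\cdot,h)\text{ is constant on }M_h.
\end{equation}

Now choose a section $u(h)$ which is not proportional to $h$. By \eqref{constant}, after subtracting an analytic multiple of $h$ we may assume that $u\cdot F$ is divisible by $z^2$. By nondegeneracy it is not identically zero. So $u\cdot F=z^ma_m(x,h)$, where $m\ge2$ and $a_m$ does not vanish identically on $\{z=0\}$. Then
$$
(\partial_e^{m-1}u)\cdot F=m!\,(e\cdot F)^{m-1}a_m\,z+O(z^2).
$$
Thus $\partial_e^{m-1}u$ is again a section, and by \eqref{constant} the function $(e\cdot F)^{m-1}a_m$ is constant on each $M_h$. Taking $e=\mathbf1_0$ and $e=\mathbf1_2$, we find that $x_2^{m-1}$ is constant on some $M_h$. This is false.
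\end{proof}

\begin{proof}[Proof of Proposition \ref{transversal}]
For $\xi\in\R^n$ consider the vector fields
$$
X_k=(\xi\cdot\partial_1f)\,\partial_k-(\xi\cdot\partial_kf)\,\partial_1\qquad(2\le k\le d).
$$
They are divergence free and annihilate $\xi\cdot f$. So the maps $\Phi_s=\exp(s_2X_2)\cdots\exp(s_dX_d)$, for small $s$, preserve both Lebesgue measure and $\xi\cdot f$. Form the matrix whose rows are the derivatives of $F(\Phi_sx)$ at $s=0$ of orders $0,\dots,l$. Let $\mathcal W(x,\xi)$ be the sum of the squares of its $n\times n$ minors. This function is analytic in $x$ and polynomial in $\xi$. By Lemma \ref{bertini}, we can fix $l$ so that it is not identically zero.

Put $\beta'=\beta/(4l+4)$ and $Y=HQ^c$, and attach to $h$ the vector $\xi=\bh/Y$. We shall take $c$ small in terms of $\beta'$ and of the exponents $\alpha$ below, which do not depend on $c$.

\emph{Step 1.} By Lemma \ref{small}, outside a set of measure $O(Q^{\alpha(nc-\beta')})$ we have
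\begin{equation}\label{reg1}
|D_h(x)|\ge HQ^{-\beta'}
\end{equation}
for all $h\in\mathcal H(x)$. This contains the first bound in \eqref{trans}.

\emph{Step 2.} We discard the $x$ for which some $h\in\mathcal H(x)$ satisfies \eqref{reg1} but not
\begin{equation}\label{reg2}
\mathcal W(x,\xi)\ge Q^{-\beta'}.
\end{equation}
Cover $U$ by a grid of cubes of side $Q^{-2\beta}$. By Lemma \ref{thick}(a), the discarded set has measure
$$
\ll Q^{c-1}\sum_{|\bh|\le Y}|\{x\in2U:\mathcal W(x,\bh/Y)\le2Q^{-\beta'}\}|\ll Q^{c-1}Y^nQ^{-\alpha\beta'}=o(1).
$$
Here we compared the sum with an integral over $\xi$ and used that the nonzero analytic function $\mathcal W$ is locally good.

\emph{Step 3.} Fix $h\ne0$ with $|h|\le Y$. Let $E_h$ be the set of $x\in U$ such that $h\in\mathcal H(x)$, both \eqref{reg1} and \eqref{reg2} hold, and $|D_{h,h'}(x)|<H^2Q^{-\beta}$ for some $h'\in\mathcal H(x)$ which is independent of $h$ and satisfies $|h'|\le|h|$. It remains to show that $\sum_h|E_h|=o(1)$.

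Let $Z_h$ be the set of $x\in2U$ such that $|h\cdot F(x)|\le Q^{c-1}$, and \eqref{reg1} and \eqref{reg2} hold with their right sides halved. By Lemma \ref{thick}(a),
\begin{equation}\label{slabs}
\sum_h|Z_h|\ll Y^nQ^{c-1}=Q^{(n+1)c}.
\end{equation}
Let $s$ be uniformly distributed in the ball $|s|\le\rho:=Q^{-2\beta'}$. Then $\Phi_s^{-1}E_h\subset Z_h$, and so
\begin{equation}\label{average}
|E_h|=\int_{Z_h}\mathbb P_s(\Phi_sx\in E_h)\,dx.
\end{equation}

Fix $x\in Z_h$. Let $P_0(s)$ and $P_1(s)$ be Taylor polynomials of $F(\Phi_sx)$ and $(X_2F)(\Phi_sx)$. We take their degree to be at least $l$, and so large in terms of $\beta'$ that the errors are $O(Q^{-3})$ for $|s|\le\rho$. Let $\pi$ be the orthogonal projection onto $h^\perp$. The group $\Gamma=\pi\Z^{n+1}$ is discrete of rank $n$, and each nonzero subgroup has covolume at least $1/|h|\ge1/Y$. For $u\in h^\perp$ put
$$
A_su=\big(Q^{1-c}\,u\cdot P_0(s),\ H^{-1}Q^\beta\,u\cdot P_1(s),\ u/Y\big).
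$$
Suppose that $\Phi_sx\in E_h$, with corresponding vector $h'$. Then $\pi h'=h'-\theta h\ne0$ with $|\theta|\le1$, and $\pi h'\cdot X_2F=D_{h,h'}/Y$. Hence $|A_s\pi h'|\ll1$.

We check the hypotheses of Lemma \ref{nondiv}. The squared covolumes are polynomials in $s$ of bounded degree, so the covolumes are uniformly good. The rows of the matrix defining $\mathcal W$ are orthogonal to $(-\bh\cdot f(x),\bh)=h+O(Q^{c-1})$, and its $n$th singular value is $\gg Q^{-\beta'/2}$. So for each unit vector $u\in h^\perp$, the polynomial $u\cdot P_0$ has a coefficient of order at most $l$ and size $\gg Q^{-\beta'/2}$. Thus
$$
\sup_{|s|\le\rho}|u\cdot P_0(s)|\gg\rho^lQ^{-\beta'/2}\ge Q^{-\beta/2}.
$$
By \eqref{CB}, the covolume of a subgroup of rank at most $n-1$ is somewhere
$$
\gg Y^{1-n}Q^{1-c-\beta/2}=HQ^{-nc-\beta/2}.
$$
For rank $n$ take $s=0$. The coordinates with indices $0$ and $2$ show that $|F\wedge X_2F|\ge|D_h|/Y\gg Q^{-\beta'-c}$. Also $\pi X_2F=X_2F$ and $|\pi F-F|\le Q^{c-1}$. So the covolume is
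$$
\gg Y^{1-n}\cdot Q^{1-c}\cdot H^{-1}Q^\beta\cdot Q^{-\beta'-c}=Q^{\beta-\beta'-(n+1)c}.
$$
Both bounds exceed $Q^{\beta/2}$. By Lemma \ref{nondiv}, the probability in \eqref{average} is $O(Q^{-\alpha})$. With \eqref{slabs} this gives $\sum_h|E_h|\ll Q^{(n+1)c-\alpha}=o(1)$.
\end{proof}

\subsection{Sieving pairs of nearby points}\label{near}
Put
$$
P=Q^\varepsilon,\qquad A=P^{3n},\qquad\Theta=A^{n+2},\qquad T_1=\Theta^{20},\qquad r=T_1/(QH),
$$
and fix $\varepsilon>0$ so small that $T_1^2\le Q^c$. In the range of \eqref{pairs} we have $1/H\le\delta,\delta'\le P/H$ and $T_0\delta\le P/H$.

Call $x\in U$ \emph{typical} if $K_{T_0}(x)$ is $\eta$-full, the conclusion of Proposition \ref{transversal} holds at $x$, and no nonzero $u\in\Z^{n+1}$ satisfies
\begin{equation}\label{primal}
|u_0|\le Q_1:=2AQ/\Theta,\qquad|\bu-u_0f(x)|\le\delta_1:=AP^2/H.
\end{equation}
By Khintchine's transference principle \cite[Ch.~V, Theorem II]{Cas1}, a solution of \eqref{primal} yields a nonzero $h\in\Z^{n+1}$ with $|h|\ll Q_1^{1/n}$ and $|h\cdot F(x)|\ll\delta_1Q_1^{1/n-1}$. Since $\delta_1Q_1^{1/n}\ll1/P$, Lemma \ref{small} shows that this happens on a set of measure $o(1)$. So for small $\eta$ the typical points fill $U$ up to measure $o(1)$. We now define $\mathcal G_t$ to be the family of $T_0$-cubes $J$ which contain a typical point, and we mark one such point $x_J$ in each.

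Let $\mathcal F$ be the set of fractions $a/a'$ with $0\le a\le A$ and $1\le a'\le A$. For every pair which contributes to \eqref{pairs}, we claim that
\begin{equation}\label{ratio}
\operatorname{dist}(v_0'/v_0,\mathcal F)>2/\Theta.
\end{equation}
Otherwise $u=a'v'-av$ satisfies \eqref{primal} at the point $x_J$ with $v\in\Omega_J$, for some $a/a'\in\mathcal F$. So $a'v'=av$. Since $v_0>A$ and $v_0'$ are primes, this gives $v_0=v_0'$ and then $v=v'$, a contradiction.

We now construct a smooth weight. Let $0\le\chi\le1$ be a sum of smooth bumps, equal to $1$ within $1/\Theta$ of $\mathcal F$ and supported within $2/\Theta$ of $\mathcal F$. Thus $\chi^{(j)}\ll_j\Theta^j$ and $\int|\chi'|\ll A^2$. Fix smooth compactly supported functions $\phi\ge1_{[-1,1]^n}$ and $\phi_0\ge1_{[1/2,1]}$, the latter supported on $[1/4,2]$, and put
$$
\omega(q,q')=\phi_0(q/Q)\,\phi_0(q'/Q')\,(1-\chi(q'/q)).
$$
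Let $0\le\Xi\le1$ be smooth, equal to $1$ within distance $r$ of the marked points in $2B$, and supported within distance $2r$ of them, with $j$th derivatives $O_j(r^{-j})$. Define
$$
\Psi(v,v')=\omega(v_0,v_0')\int\Xi(x)\,\phi\Big(\frac{\bv-v_0f(x)}\delta\Big)\,\phi\Big(\frac{\bv'-v_0'f(x)}{\delta'}\Big)\,dx.
$$
By \eqref{ratio}, each term of \eqref{pairs} is at most $\Psi(v,v')$. Also $\int\Psi\asymp VV'|B|$. We shall prove that
\begin{equation}\label{poisson}
\sum_{(h,h')\in\Z^{2n+2}\setminus\{0\}}|\widehat\Psi(h/k,h'/k)|\ll VV'/P\qquad(1\le k\le P).
\end{equation}
By Poisson summation, this shows that $\Psi$, once normalised, is an $\varepsilon$-uniform law on $\Z^{2n+2}$. Parts (a) and (c) of Lemma \ref{sieve} then give \eqref{pairs} for $t\ge t_0(B)$, with a constant independent of $B$.

We have
$$
\widehat\Psi\Big(\frac hk,\frac{h'}k\Big)=(\delta\delta')^n\,\widehat\phi\Big(\frac{\delta\bh}k\Big)\widehat\phi\Big(\frac{\delta'\bh'}k\Big)\int\Xi(x)\,\widehat\omega\Big(\frac{h\cdot F(x)}k,\frac{h'\cdot F(x)}k\Big)dx.
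$$
Integration by parts gives, for every fixed $j$,
\begin{equation}\label{omega}
\frac{|\widehat\omega(y)|}{QQ'}\ll_j\min\Big(\Big(1+\frac{Q|y|}\Theta\Big)^{-j},\ \frac{A^2P}{1+Q|y|}\Big).
\end{equation}
Put $Y=P^2H$ and $\sigma=\Theta P^2/Q$, so that $\sigma Y^n\le\Theta^2$. Call a triple $(h,h',x)$ \emph{relevant} if $x\in\operatorname{supp}\Xi$ and
$$
|\bh|,|\bh'|\le Y,\qquad|h\cdot F(x)|,|h'\cdot F(x)|\le\sigma.
$$
By the decay of $\widehat\phi$ and $\widehat\omega$, the other triples contribute $O(Q^{-1})$ to \eqref{poisson}, even with absolute values inside the integral.

If $h$ and $h'$ are linearly dependent, we write $(h,h')=(au,a'u)$, where $a,a'$ are coprime integers and $u\in\Z^{n+1}\setminus\{0\}$, and we put $m=\max(|a|,|a'|)$. For a relevant triple, the point $x$ lies within $2r$ of a marked point $x_J$. As $\sigma+Yr\ll P^2T_1/Q$, the vector $u$ in the dependent case, and $h,h'$ in the independent case, belong to $\mathcal H(x_J)$. By \eqref{trans} we have, respectively,
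$$
|D_u(x)|\ge\tfrac12HQ^{-\beta},\qquad|D_{h,h'}(x)|\ge\tfrac12H^2Q^{-\beta}.
$$
So Lemma \ref{thick} applies on every cube of a grid of side $Q^{-2\beta}$ which contains a relevant $x$. We split the sum in \eqref{poisson} into three parts, and divide throughout by $VV'$.

\emph{Dependent pairs with $m>A$.} For each $m$ there are $O(m)$ pairs $(a,a')$ and $O((Y/m)^n)$ vectors $\bu$, since $\bu\ne0$ for a relevant triple. The integer $u_0$ is determined by $\bu$ and $x$. By Lemma \ref{thick}(a), the integral of $(1+Qm\|\bu\cdot f\|/P)^{-1}$ over the relevant $x$ is $O(P\log Q/(Qm))$. So by the second bound in \eqref{omega}, this part is
$$
\ll A^2P\sum_{m>A}m\Big(\frac Ym\Big)^n\frac{P\log Q}{Qm}\ll A^{3-n}P^{2n+3}\le\frac1P,
$$
because $n\ge4$.

For the remaining pairs, write $\Xi$ as a sum of smooth nonnegative pieces, supported on cubes of side $r$ and satisfying the same derivative bounds. Call a piece \emph{flat} for $(h,h')$ if, throughout its cube,
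$$
|D_u|\le HT_1^{-1/2}\quad\text{(dependent case)},\qquad|D_{h,h'}|\le H^2T_1^{-1/2}\quad\text{(independent case)}.
$$

\emph{Flat pieces.} Here we use $|\widehat\omega|\ll QQ'$ and integrate over the relevant $x$. On a grid cube which meets a flat piece, the same inequality holds with its right side doubled. For fixed $x$, the form $D_u(x)$ contains $u_1$ with coefficient $1$. So $O(Y^nT_1^{-1/2})$ vectors $\bu$ occur, and by Lemma \ref{thick}(a) the dependent pairs contribute
$$
\ll A^2\sigma Y^nT_1^{-1/2}\le1/P.
$$
For independent pairs and fixed $x$, either $|D_h(x)|\le YT_1^{-1/4}$, or $h_2'$ is confined to an interval of length $O(YT_1^{-1/4})$ once the other variables are given. This is because $D_{h,h'}$ contains $h_2'$ with coefficient $D_h$. So $O(Y^{2n}T_1^{-1/4})$ pairs $(\bh,\bh')$ occur, and by Lemma \ref{thick}(b) they contribute
$$
\ll\sigma^2Y^{2n}T_1^{-1/4}\le1/\Theta.
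$$

\emph{Pieces which are not flat.} We write out $\widehat\omega$ as an integral, fix $(q,q')\in\operatorname{supp}\omega$, and integrate in $x$ first. The phase is
$$
\Upsilon(x)=(qh+q'h')\cdot F(x)/k.
$$
In the dependent case we have $m\le A$, and so $|aq+a'q'|\gg Q/\Theta$ by the choice of $\chi$. In the independent case we use $D_{qh+q'h',\,h'}=qD_{h,h'}$ and $|\bh'|\le Y$. In both cases, at some point of the cube,
$$
r\,|\nabla\Upsilon|\gg r\,\frac{QH}{T_1^{1/2}\Theta P^3}\ge P.
$$
After rescaling the cube to unit size, all derivatives of $\Upsilon$ of order at least two are $O(QYr^2)=O(1)$. Repeated integration by parts therefore saves an arbitrary power of $P=Q^\varepsilon$. There are only $Q^{O(1)}$ pieces and $Q^{O(1)}$ pairs $(h,h')$ which belong to a relevant triple. So this part is negligible.

This proves \eqref{poisson}, hence \eqref{pairs}, and completes the proof of Theorem \ref{moments}.\qed

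\end{document}
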